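\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\braket}[2]{\langle#1|#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\newcommand{\proj}[1]{\ketbra{#1}{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\rL}{\mathsf{L}}
\newcommand{\rM}{\mathsf{M}}
\newcommand{\rR}{\mathsf{R}}
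\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ex}{\mathbb{E}}

\title{When Distributed Quantum Algorithms Can Color Cycles with Probability 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coiteux-Roy et al.\ (2026) proved that a distributed quantum algorithm needs $\Omega(n)$ rounds to $3$-color an $n$-cycle with probability $1$, if the nodes are anonymous and their registers are finite-dimensional. We find the optimal form of this theorem, and we show that it is false without either assumption.

Under both assumptions, the complexity is exactly $n/2$ for even $n$. Moreover, for $T$ between a constant and $n/2-1$, the least probability that a given edge is monochromatic after $T$ rounds of $B$-qubit messages is $2^{-\Theta(BT^2)}$.

With unique identifiers, $O(1)$ rounds of $O(\log n)$-qubit messages give a $3$-coloring with probability $1$. This removes the error from the constant-round result of Flin, Li, and Suomela (2026). Without identifiers, $O(1)$ rounds suffice as soon as messages have no fixed maximum length, even though their expected length is $O(1)$ qubits. That algorithm is built from the Enflo--Davie counterexample to the approximation problem for Banach spaces.
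\end{abstract}

\maketitle

\section{Introduction}

This paper determines when a network of quantum computers can color a cycle quickly and without ever failing. If the computers are identical and their messages have bounded length, they need as many rounds as the cycle has diameter. If either condition is dropped, a constant number of rounds is enough.

\subsection{Classical and Quantum Coloring of Cycles}

In the LOCAL model, the nodes of a graph have unique identifiers of $O(\log n)$ bits, exchange messages with their neighbors in synchronous rounds, and then announce their outputs. The port-numbering (PN) model is the same without identifiers. Coloring a directed $n$-cycle with $3$ colors takes $\Theta(\log^*n)$ rounds in LOCAL, with or without randomness \cite{CV86,Lin92,Nao91}. In quantum-LOCAL \cite{GKM09} and quantum-PN, the nodes process and exchange qubits. They share no entanglement at the start.

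Three recent papers describe the state of the art. Coiteux-Roy, Flin, de Gois, Renou, Suomela, and Veeren \cite{CFG+26} proved that, for even $n\geq4$, a finite-dimensional quantum-PN algorithm that colors the $n$-cycle with probability $1$ needs at least $n/2-1$ rounds. Gur and Li \cite{GL26} ruled out $4$-coloring with high probability (w.h.p.) in one round of one-way communication. Flin, Li, and Suomela \cite{FLS26} then showed that one such round does suffice for $2\cdot10^4$ colors, with any error $\eps>0$ per edge. Their algorithm uses $O(\log 1/\eps)$ qubits, which they show to be optimal. It follows that cycles can be $3$-colored in $O(1)$ rounds w.h.p., so the lower bound of \cite{CFG+26} does not extend to that setting.

\subsection{Barrier: From Small Error to No Error}

Two other extensions of the lower bound are left open in \cite{CFG+26}. Both keep the success probability at $1$. One is to networks with identifiers, where the best upper bound was the classical $O(\log^*n)$. The other is to the \emph{tensor-product model}, in which registers may be infinite-dimensional Hilbert spaces.

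The algorithm of \cite{FLS26} settles neither. It is anonymous, so by \cite{CFG+26} its error is positive in every finite dimension. A footnote in \cite{FLS26} states that the error vanishes in a limit taken in the $C^*$-algebraic formulation of quantum mechanics, with infinitely many qubits per node. That limit is a one-way one-round algorithm, and no such algorithm is error-free in the tensor-product model (Proposition~\ref{prop:oneway}).

\subsection{Our Contribution}

We first give the optimal form of the main theorem of \cite{CFG+26}.

\begin{theorem}\label{thm:threshold}
Let $c\geq3$ and let $n\geq4$ be even. The least number of rounds in which a quantum-PN algorithm with finite-dimensional messages can $c$-color the directed $n$-cycle with probability $1$ is exactly $n/2$. For odd $n\geq3$, it is $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$.
\end{theorem}

The lower bound allows infinite-dimensional local memory. Below the threshold, \cite{CFG+26} notes that the error is at least some positive function of the dimension. We determine it up to a constant factor in the exponent. An algorithm has \emph{bandwidth} $B$ if every message has at most $B$ qubits. Its \emph{edge error} is the probability that a given edge is monochromatic.

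\begin{theorem}\label{thm:tradeoff}
There is a constant $T_0$ such that, for all $B\geq1$ and $T_0\leq T\leq n/2-1$, the optimal edge error of a $T$-round quantum-PN algorithm with bandwidth $B$ and $3$ colors on the directed $n$-cycle is $2^{-\Theta(BT^2)}$. With bandwidth $B$, the quantum-PN complexity of $3$-coloring w.h.p.\ is $\Theta(1+\sqrt{(\log n)/B})$.
\end{theorem}

Our main results are that both open extensions of the lower bound are false.

\begin{theorem}\label{thm:ids}
There is a quantum-LOCAL algorithm with finite-dimensional registers and bandwidth $O(\log n)$ that $3$-colors directed $n$-cycles in $O(1)$ rounds with probability $1$.
\end{theorem}

\begin{theorem}\label{thm:anon}
In the tensor-product model, there is a quantum-PN algorithm that $3$-colors every directed cycle of length $n\geq2$ in $O(1)$ rounds with probability $1$. It does not depend on $n$, and each of its messages has expected length $O(1)$.
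\end{theorem}

Standard reductions carry both algorithms to other graphs.

\begin{corollary}\label{cor:graphs}
In graphs of maximum degree $\Delta=O(1)$, a $(\Delta+1)$-coloring, a maximal independent set, and a maximal matching can be found in $O(1)$ rounds with probability $1$. This holds in finite-dimensional quantum-LOCAL and in tensor-product quantum-PN.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Model & With probability $1$ & With high probability\\
\midrule
randomized PN & $\Theta(n)$ & $\Theta(\log^*n)$\\
classical LOCAL & $\Theta(\log^*n)$ & $\Theta(\log^*n)$\\
\midrule
quantum-PN, bandwidth $B$ & $n/2$ for even $n$ (\textbf{new}) & $\Theta(1+\sqrt{(\log n)/B})$ (\textbf{new})\\
quantum-PN, tensor-product & $\Theta(1)$ (\textbf{new}) & $\Theta(1)$ \cite{FLS26}\\
quantum-LOCAL & $\Theta(1)$ (\textbf{new}) & $\Theta(1)$ \cite{FLS26}\\
\bottomrule
\end{tabular}
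\medskip
\caption{Rounds needed to $3$-color directed cycles. For the classical rows, see \cite[Table 1]{CFG+26}.}
\end{table}

\subsection{Open Questions}

Theorem~\ref{thm:threshold} leaves a gap of one round for odd $n$. We have not optimized the constants in Theorems~\ref{thm:ids} and~\ref{thm:anon}. In particular, we do not know the smallest palette that can be reached without error in one one-way round with identifiers, and our proof does not improve on the $2\cdot10^4$ colors of \cite{FLS26}.

\section{Technical Overview}

The lower bound and both algorithms rest on the fact that a nilpotent matrix has trace zero. Its relevance was discovered in \cite{CFG+26}, where the amplitudes of a one-round algorithm are written as traces of matrix products.

\paragraph{The lower bound (Section~\ref{sec:lower}).}
We write the amplitudes of a $T$-round algorithm as traces directly, which avoids the teleportation step of \cite{CFG+26}. Then we run the algorithm on cycles for which it was not designed. On a single node with a self-loop, it outputs some color. This gives a matrix $L$ with nonzero trace, and hence with an eigenvalue that is not too small. On very long cycles, a small edge error forces $\Tr L^N$ to decay quickly, so all eigenvalues are small. Comparing the two estimates gives the bound.

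This is a quantum version of Angluin's covering argument \cite{Ang80}. Di Molfetta and Camilli \cite{DC26} also study a quantum covering lemma. We have not compared their statements with ours, and we claim no priority for the qualitative idea. The classical precedent for the bound $\sqrt{\log n}$ is \cite{KOSS06}.

\paragraph{Exact color reduction (Section~\ref{sec:reduction}).}
Each node sends half of a maximally entangled state to its successor, and measures the two halves that it then holds. Neighbors never share a color if every measurement operator is supported on a space $U\otimes\overline{U^\perp}$ \cite{GL26}. The difficulty is to make such operators sum to the identity. In \cite{FLS26}, this is done approximately, using group representations and an iteration that converges in Frobenius norm.

We also use group representations and an iteration, but we obtain convergence in \emph{operator norm}, in finite dimension. There are two ingredients. First, nodes with different identifiers use inequivalent representations of a group with property (T). Second, we run the iteration on large projectors, which remove only the trace of a $2\times2$ matrix, and split them into square-zero pieces afterwards.

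\paragraph{Anonymous symmetry breaking (Section~\ref{sec:anon}).}
Grothendieck \cite{Gro55} showed that some Banach space fails the approximation property if and only if there is an infinite matrix $A$ with
\[
\sum_j\sup_i|A_{ij}|<\infty,\qquad A^2=0,\qquad \sum_jA_{jj}\neq0.
\]
Enflo \cite{Enf73} constructed such a space, and Davie \cite{Dav73} simplified the construction; see \cite[Section 2.d]{LT77}. The first condition is what a protocol needs in order to have $A$ as its matrix of amplitudes, if it sends a register to a neighbor and gets it back. So the obstruction from the self-loop disappears. We build a version of Davie's matrix with a positive diagonal that dominates each column entrywise, and we complete it to a measurement in which \emph{every} outcome has a nilpotent matrix. The outcomes then take the place of identifiers.

\section{Preliminaries}

\paragraph{Mathematical Notation.}
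We write $[m]=\{1,\dots,m\}$ and $\ii=\sqrt{-1}$. For operators, $\|\cdot\|$ is the operator norm. The symbol $\Ex$ denotes a uniform average, $E_{ij}$ a matrix unit, and $X,Y,Z$ the Pauli matrices. We identify $\bC^2\otimes\bC^2$ with the $2\times2$ matrices by $\ket i\ket j\leftrightarrow E_{ij}$, and write $\ket N$ for the vector of a matrix $N$. Then $\ketbra uw$ corresponds to $u\otimes\overline w$. Let $\ket{\Phi_d}=d^{-1/2}\sum_i\ket{ii}$. The orthogonal complement of $\Phi_2$ is the space $\slt$ of traceless matrices.

\subsection{The quantum-LOCAL and quantum-PN models}

We use the model of \cite{CFG+26}, but we allow infinite-dimensional registers.

\begin{definition}
A $T$-round quantum-PN algorithm consists of a separable Hilbert space $H=\rL\otimes\rM\otimes\rR$ with $\rL=\rR$, a unit vector $u\in H$, unitaries $U_1,\dots,U_T$ on $H$, and a POVM $(\Pi_a)_{a\in\Sigma}$ on $H$ with $\Sigma$ countable. On the directed $N$-cycle, $N\geq1$, every node starts in the state $u$. In round $t$, the registers $\rR(p)$ and $\rL(p+1)$ are swapped for all $p\in\bZ_N$, and every node applies $U_t$. We call the final state $\psi_N$. Every node then measures $\Pi$ and outputs the result.
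\end{definition}

This is the tensor-product model. The algorithm has bandwidth $B$ if $\dim\rL\leq2^B$. If $\rL=\ell^2(\{0,1\}^*)$, the \emph{length} of a message is the length of the string that a measurement in the standard basis would return. In quantum-LOCAL, the operations of a node may depend on its identifier. We freely use isometries, intermediate measurements, and classical messages, since all of them can be implemented with ancillas.

\begin{lemma}[Light cones]\label{lem:cone}
Consider a $T$-round quantum-PN algorithm. The distribution of the two outputs on an edge is the same on all cycles of length at least $2T+2$. The output pairs on the middle edges of disjoint blocks of $2T+2$ consecutive nodes are mutually independent.
\end{lemma}

\subsection{Square-zero matrices}

Both constant-round algorithms use the following lemma. It is proved in Appendix~\ref{app}, as is Lemma~\ref{lem:cone}.

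\begin{lemma}\label{lem:twelve}
There are $\eta\in(0,1]$ and matrices $N_\nu=\ketbra{u_\nu}{w_\nu}$ for $\nu\in[12]$, with $u_\nu,w_\nu\in\bC^2$ orthonormal, such that the following holds. If $\mathcal K$ is a finite-dimensional Hilbert space and $G$ is a Hermitian operator on $\slt\otimes\mathcal K$ with $\|G-\One\|\leq\eta$, then
\[
G=\sum_{\nu=1}^{12}\proj{N_\nu}\otimes G_\nu\qquad\text{for some }G_\nu\geq0.
\]
\end{lemma}

\section{Proofs of Theorems~\ref{thm:threshold}--\ref{thm:anon}}

We state our three technical results here and derive the main theorems from them.

\begin{theorem}\label{thm:lower}
Let $n\geq2T+2$. On the directed $n$-cycle, every $T$-round quantum-PN algorithm with bandwidth $B$ and $c$ colors has edge error at least $c^{-(2T+1)}\,2^{-8BT(T+1)}$.
\end{theorem}

\begin{theorem}\label{thm:reduction}
There are a constant $c_0$ and a one-round algorithm on directed cycles with the following properties. Node $p$ gets an input $x_p\in\bN$, sends $O(\log(x_p+1))$ qubits to node $p+1$, performs a finite-dimensional measurement, and outputs a color in $[c_0]$. Whenever $x_{p-1}\neq x_p$ and $x_p\neq x_{p+1}$, the colors of $p$ and $p+1$ differ with probability $1$.
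\end{theorem}

\begin{theorem}\label{thm:break}
There is a two-round quantum-PN algorithm with a countable set of labels such that, with probability $1$, no three consecutive nodes of a cycle of length $n\geq3$ output the same label, and the two nodes of the $2$-cycle output different labels. Its messages and labels have expected length $O(1)$.
\end{theorem}

We use \emph{greedy reduction} from $c_0$ colors to $3$. For $a=c_0,\dots,4$ in turn, each node of color $a$ takes the least color in $[3]$ that no neighbor has. This takes $O(1)$ rounds, and an edge that is properly colored stays so.

\begin{proof}[Proof of Theorem~\ref{thm:ids}]
Apply Theorem~\ref{thm:reduction} with the identifiers as inputs, and then use greedy reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anon}]
Run the algorithm of Theorem~\ref{thm:break}. Each node sends its label to its successor. It appends the bit $1$ to its own label if it received the same label, and the bit $0$ otherwise. If $p$ and $p+1$ had the same label, then $p+1$ appends $1$, while $p$ appends $0$. So the extended labels form a proper coloring. Read them as integers, and apply Theorem~\ref{thm:reduction} and greedy reduction. The length of each of these further messages is at most linear in the length of a label.
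\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
For $i,j\in[\Delta]$, draw an arc from $v$ to $v'$ if port $i$ of $v$ is connected to port $j$ of $v'$. These arcs form disjoint directed paths and cycles of length at least $2$. We color all $\Delta^2$ digraphs in parallel with $O(1)$ colors.

Paths are handled as follows. With identifiers, we use Theorem~\ref{thm:reduction} and give the first node an extra color. Without identifiers, each end node simulates $T$ further nodes, where $T$ is the running time in Theorem~\ref{thm:anon}. By the proof of Lemma~\ref{lem:cone}, every real edge then behaves as on a long cycle.

The tuples of colors form a proper coloring of the graph with $O(1)$ colors. Labeling each edge by the colors and ports at its ends gives a proper edge coloring with $O(1)$ colors. All three problems are now solved greedily, one color class at a time.
\end{proof}

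\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
The lower bound on the edge error is Theorem~\ref{thm:lower}. For the upper bound, fix $1\leq R\leq T$. Each node picks $BR$ random bits and sends them to its successor in $R$ rounds. A node is a \emph{head} if its string differs from that of its predecessor. Node $p$ is \emph{good} if one of $p-R,\dots,p$ is a head. This fails with probability $2^{-BR(R+1)}$.

In $R$ more rounds of one-bit messages, each good node learns its distance $t$ from the last head. The other nodes set $t=0$. Let $x_p$ encode the string of $p$ and the parity of $t$. If $p$ is good, then $x_p\neq x_{p-1}$. Now apply Theorem~\ref{thm:reduction}, whose $O(BR)$ qubits take $O(R)$ rounds to send, and greedy reduction.

The total is at most $CR$ rounds, for an absolute constant $C\geq1$. An edge between good nodes is properly colored, so the edge error is at most $2\cdot2^{-BR(R+1)}\leq2^{-BR^2}$. Take $T_0=C$ and $R=\lfloor T/C\rfloor$.

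The upper bound for success w.h.p.\ follows by a union bound. Conversely, suppose that $T\leq n/2-1$ rounds give success probability at least $1/2$, with edge error $\eps$. By Lemma~\ref{lem:cone}, $(1-\eps)^{\lfloor n/(2T+2)\rfloor}\geq1/2$. Theorem~\ref{thm:lower} then gives $n\leq(4T+4)\,3^{2T+1}\,2^{8BT(T+1)}$. For $n>12$, this forces $T\geq1$ and $BT^2=\Omega(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Theorem~\ref{thm:lower}, success with probability $1$ requires $n\leq2T+1$, that is, $T\geq\lfloor n/2\rfloor$.

For the upper bound, we first use one round to produce labels that are not all equal. The cancellation by a root of unity is adapted from Tani, Kobayashi, and Matsumoto \cite{TKM12}. Each node prepares $\Phi_2$ and sends one half to its successor. The state is then $\psi=2^{-n/2}\sum_{j_1,\dots,j_n}\bigotimes_p\ket{j_{p-1},j_p}$. For $2\times2$ matrices $M_1,\dots,M_n$, we have
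\begin{equation}\label{eq:epr}
\braket{\psi}{M_1,\dots,M_n}=2^{-n/2}\Tr(M_1\cdots M_n).
\end{equation}

\emph{Even $n$.} Let $\zeta=e^{\ii\pi/n}$. Each node obtains a bit by measuring the orthogonal decomposition
\[
V_0=\operatorname{span}\{\operatorname{diag}(1,\zeta),E_{12}\},\qquad
V_1=\operatorname{span}\{\operatorname{diag}(1,-\zeta),E_{21}\}.
\]
A product of $n$ matrices from the same $V_b$ is triangular, with diagonal proportional to $(1,-1)$. By \eqref{eq:epr}, the $n$ bits are never all equal.

In $n/2-1$ more rounds of one-bit messages, node $p$ learns the word formed by the bits of the nodes $p-n/2+1,\dots,p+n/2-1$. Let $b$ be its last bit, and let $r$ be the length of its longest constant suffix. The node outputs $b$ if $r$ is odd, and $2$ if $r$ is even. Let $b',r'$ be the values at $p+1$. If $b'\neq b$, then $r'=1$, and $p+1$ outputs $b'\notin\{b,2\}$. If $b'=b$, then $r<n-1$, because the bits are not all equal. Hence $r'=r+1$, and the outputs differ again.

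\emph{Odd $n$.} Let $\tau=\tan(\pi/2n)$. Consider the five matrices
\[
\tfrac12(\One\pm\ii\tau Z),\qquad \sqrt{(1-\tau^2)/2}\;Z,\qquad E_{12},\qquad E_{21}.
\]
Each of them satisfies $\Tr M^n=0$, and the operators $\proj M$ sum to the identity. By \eqref{eq:epr}, this POVM never gives the same outcome at all nodes. In $(n-1)/2$ more rounds, every node learns the whole cyclic word, whose least period is some $P\geq2$. The lexicographically least rotation numbers the nodes consistently modulo $P$. They output a fixed proper $3$-coloring of the $P$-cycle.
\end{proof}

\section{The Error of Bounded-Bandwidth Algorithms (Theorem~\ref{thm:lower})}\label{sec:lower}

The proof uses a matrix product representation that is valid for all cycle lengths at once, including length one.

\begin{lemma}\label{lem:mps}
Consider a $T$-round algorithm with bandwidth $B$. For every $x\in H$, there is a square matrix $L$ of size at most $2^{2BT}$ such that $\braket{x^{\otimes N}}{\psi_N}=\Tr L^N$ for all $N\geq1$.
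\end{lemma}

\begin{proof}
Let $d=\dim\rL$. The swap on an edge equals $\sum_{r,\ell\in[d]}\ketbra\ell r_{\rR(p)}\otimes\ketbra r\ell_{\rL(p+1)}$. Call $\sigma=(r_t,\ell_t)_{t\in[T]}\in[d]^{2T}$ a \emph{transcript}. For transcripts $\sigma,\sigma'$, put
\[
\varphi(\sigma,\sigma')=U_T\Gamma_T\cdots U_1\Gamma_1u,
\qquad\text{where}\quad
\Gamma_t=\ketbra{r_t}{\ell_t}\otimes\One\otimes\ketbra{\ell'_t}{r'_t}.
\]
Expanding every swap gives $\psi_N=\sum_{\sigma_1,\dots,\sigma_N}\bigotimes_p\varphi(\sigma_{p-1},\sigma_p)$, with $\sigma_0=\sigma_N$. Take $L_{\sigma\sigma'}=\braket x{\varphi(\sigma,\sigma')}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The algorithm may depend on $n$. We fix it and run it on all cycles. Put $s=2T+2$ and $D=2^{2BT}$. Let $\eps_a$ be the probability that both ends of a given edge of the $n$-cycle output $a$. Let $q_a=\bra{\psi_1}\Pi_a\ket{\psi_1}$, so that $\sum_aq_a=1$.

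Fix $a$ with $q_a>0$, and let $x=\Pi_a\psi_1/\sqrt{q_a}$. The Cauchy--Schwarz inequality gives $\proj x\leq\Pi_a$. Let $L$ be the matrix of Lemma~\ref{lem:mps}, with eigenvalues $\mu_1,\mu_2,\dots$, listed with multiplicity. Taking $N=1$ gives
\begin{equation}\label{eq:loop}
\sum_i\mu_i=\braket x{\psi_1}=\sqrt{q_a}.
\end{equation}
Now take $N=ms$, and cut the cycle into $m$ blocks. If all nodes output $a$, then so do both ends of the middle edge of each block. By Lemma~\ref{lem:cone},
\[
\Bigl|\sum_i\mu_i^{ms}\Bigr|^2=|\braket{x^{\otimes N}}{\psi_N}|^2\leq\bra{\psi_N}\Pi_a^{\otimes N}\ket{\psi_N}\leq\eps_a^m .
\]
Therefore the Taylor series of
\begin{equation}\label{eq:poles}
\sum_i\frac{z\mu_i^s}{1-z\mu_i^s}=\sum_{m\geq1}z^m\sum_i\mu_i^{ms}
\end{equation}
has radius of convergence at least $\eps_a^{-1/2}$. The left side has a pole at $\mu_i^{-s}$ for every $\mu_i\neq0$, because terms with the same pole are equal and cannot cancel. Hence $|\mu_i|\leq\eps_a^{1/(2s)}$ for all $i$. By \eqref{eq:loop}, $\eps_a\geq(q_a/D^2)^s$. Convexity now gives
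\[
\sum_a\eps_a\geq c^{1-s}D^{-2s}=c^{-(2T+1)}\,2^{-8BT(T+1)}.\qedhere
\]
\end{proof}

The argument survives in infinite dimension when there is a single round and messages go only to the successor.

\begin{proposition}\label{prop:oneway}
In the tensor-product model, every one-way one-round quantum-PN algorithm has positive edge error on cycles of length $n\geq4$.
\end{proposition}

\begin{proof}
Each node prepares $u\in\rM\otimes\rR$ and measures the received register together with $\rM$. Choose $a$ and $x\in\rR\otimes\rM$ as above. Then $\braket{x^{\otimes N}}{\psi_N}=\Tr L^N$, where $L_{rr'}=\sum_m\overline{x_{rm}}\,u_{mr'}$. This is a product of two Hilbert--Schmidt operators, so it is trace class. By Lidskii's theorem \cite[Chapter 3]{Sim05}, its eigenvalues are absolutely summable and $\Tr L^N=\sum_i\mu_i^N$. If $\eps_a=0$, the meromorphic function \eqref{eq:poles} vanishes. So all $\mu_i$ are zero, which contradicts \eqref{eq:loop}.
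\end{proof}

\section{Exact Color Reduction (Theorem~\ref{thm:reduction})}\label{sec:reduction}

We need a quantum analogue of a binary code that has constant length, infinitely many codewords, and all relative distances close to $1/2$.

\begin{lemma}\label{lem:code}
For every $\eps>0$, there is $m\in\bN$ with the following property. For each $x\in\bN$, there are a space $K_x=\bC^{d_x}$ with $d_x\leq(x+1)^{O(1)}$ and Hermitian unitaries $A^x_1,\dots,A^x_m$ on $K_x$ such that
\[
\bigl\|\Ex_{a\in[m]}A^x_a\otimes\overline{A^y_a}\bigr\|\leq\eps\qquad\text{whenever }x\neq y.
\]
\end{lemma}

Fix such a family for $\eps=\eta/24$, with $\eta$ from Lemma~\ref{lem:twelve}. Let $H_x=\bC^2\otimes K_x\otimes K_x$ and $c_0=12m^2$.

\begin{lemma}\label{lem:povm}
There are orthogonal projectors $P^x_\gamma,F^x_\gamma$ on $H_x$, for $x\in\bN$ and $\gamma\in[c_0]$, such that
\begin{enumerate}
\item $F^x_\gamma P^x_\gamma=0$ for all $x$ and $\gamma$, and
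\item for all $x\neq y$, there is a POVM $(\Pi^{xy}_\gamma)_\gamma$ on $H_x\otimes H_y$ with $\Pi^{xy}_\gamma\leq P^x_\gamma\otimes\overline{F^y_\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
A node with input $y$ prepares $\Phi_d$ on $H_y\otimes H_y$, where $d=\dim H_y$. It keeps the first half, and sends the second half and $y$ to its successor. It receives some $x$ and a register $H_x$. If $x=y$, it outputs an arbitrary color. Otherwise it measures $\Pi^{xy}$ on the received and kept registers, and outputs the result.

Suppose that $y=x_p$ differs from $x_{p-1}$ and from $x_{p+1}$. By Lemma~\ref{lem:povm}, the probability that $p$ and $p+1$ both output $\gamma$ is at most
\[
\bra{\Phi_d}\overline{F^y_\gamma}\otimes P^y_\gamma\ket{\Phi_d}=\tfrac1d\Tr(F^y_\gamma P^y_\gamma)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:code}}

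We use the known construction of mutually separated quantum expanders from property (T); see \cite{Har08,Pis14}. The group $\Gamma=\mathrm{SL}_3(\bZ)$ has property (T) \cite{Kaz67,BHV08}. That is, there are a finite symmetric set $S\subset\Gamma$ and $\kappa>0$ such that $\max_{g\in S}\|\rho(g)v-v\|\geq\kappa$ for every unitary representation $\rho$ without nonzero invariant vectors and every unit vector $v$.

For such $\rho$, the operator $M=\frac12(\One+\Ex_{g\in S}\rho(g))$ is positive semidefinite, and
\[
\bra v(\One-M)\ket v=\tfrac14\Ex_{g\in S}\|\rho(g)v-v\|^2\geq\kappa^2/(4|S|).
\]
So $\|M^t\|\leq\eps$ for some $t$ that depends only on $\eps$. Expanding $M^t$ gives a list $g_1,\dots,g_h\in\Gamma$, independent of $\rho$, with $\|\Ex_{r\in[h]}\rho(g_r)\|\leq\eps$.

Let $q$ be the $x$-th prime, so $q\leq(x+1)^{O(1)}$. The group $\Gamma$ maps onto $\mathrm{SL}_3(\mathbb F_q)$, which acts $2$-transitively on the projective plane over $\mathbb F_q$. Hence the representation $\pi_x$ of $\Gamma$ on the functions on this plane with sum zero is irreducible. Its dimension is $q^2+q$. For $x\neq y$ the dimensions differ, so by Schur's lemma $\pi_x\otimes\overline{\pi_y}$ has no nonzero invariant vector.

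Let $m=2h$. For $a=(r,\zeta)\in[h]\times\{1,\ii\}$, define
\[
A^x_a=\zeta E_{12}\otimes\pi_x(g_r)+\overline\zeta E_{21}\otimes\pi_x(g_r)^\dagger .
\]
This is a Hermitian unitary. Since $\zeta^2$ averages to zero,
\[
\Ex_aA^x_a\otimes\overline{A^y_a}=E_{12}\otimes E_{12}\otimes C+E_{21}\otimes E_{21}\otimes C^\dagger,
\qquad C=\Ex_r\pi_x(g_r)\otimes\overline{\pi_y(g_r)},
\]
up to the order of the factors. The norm of this operator is $\|C\|\leq\eps$. \qed

\subsection{Proof of Lemma~\ref{lem:povm}}

Let $S^x_{a,i}$ be the projector onto the $(-1)^i$-eigenspace of $A^x_a$. For $a,b\in[m]$, define a unitary on $H_x$ by
\[
W^x_{ab}=\sum_{i,j\in\{0,1\}}Z^iX^j\otimes S^x_{a,i}\otimes S^x_{b,j}.
\]
Conjugation by $W^x_{ab}$ maps $X\otimes\One\otimes\One$ to $X\otimes A^x_a\otimes\One$, and $Z\otimes\One\otimes\One$ to $Z\otimes\One\otimes A^x_b$. The colors are the triples $\gamma=(a,b,\nu)\in[m]^2\times[12]$. Put
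\[
P^x_\gamma=W^x_{ab}\bigl(\proj{u_\nu}\otimes\One\bigr)(W^x_{ab})^\dagger,\qquad
F^x_\gamma=W^x_{ab}\bigl(\proj{w_\nu}\otimes\One\bigr)(W^x_{ab})^\dagger .
\]
Property (1) holds because $u_\nu\perp w_\nu$.

Fix $x\neq y$, and write $H_x\otimes H_y=(\bC^2\otimes\bC^2)\otimes\mathcal K$. Let
\[
V_{ab}=W^x_{ab}\otimes\overline{W^y_{ab}},\qquad
\Omega_{ab}=V_{ab}\bigl(\proj{\Phi_2}\otimes\One\bigr)V_{ab}^\dagger,\qquad
Q_{ab}=\One-\Omega_{ab}.
\]
Since $\proj{\Phi_2}=\frac14(\One+X\otimes X)(\One+Z\otimes Z)$, we have
\[
\Omega_{ab}=\tfrac14(\One+X\otimes X\otimes\alpha_a)(\One+Z\otimes Z\otimes\beta_b).
\]
Here $\alpha_a=A^x_a\otimes\overline{A^y_a}$ acts on the first copies of $K_x$ and $K_y$, and $\beta_b=A^x_b\otimes\overline{A^y_b}$ acts on the second copies. Let $\Omega=\Ex_{a,b}\Omega_{ab}$. As $a$ and $b$ are averaged independently, Lemma~\ref{lem:code} gives
\begin{equation}\label{eq:omega}
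\|\Omega-\tfrac14\One\|\leq\tfrac14(2\eps+\eps^2)\leq\eps .
\end{equation}

Consider the following map on Hermitian operators:
\[
\Psi(R)=\Ex_{a,b}Q_{ab}RQ_{ab}=R-\Omega R-R\Omega+\Ex_{a,b}\Omega_{ab}R\,\Omega_{ab}.
\]
The last term lies between $-\|R\|\Omega$ and $\|R\|\Omega$. Since $\eps\leq1/24$, it follows that
\[
\|\Psi(R)-R\|\leq3\|\Omega\|\,\|R\|\leq\tfrac78\|R\|.
\]
By the Neumann series, $\Psi$ is invertible and $\|\Psi^{-1}(R)\|\leq8\|R\|$. Define $G=\One+\Psi^{-1}(\Omega-\frac14\One)$. From \eqref{eq:omega} and $\Psi(\One)=\One-\Omega$, we get
\begin{equation}\label{eq:exact}
\|G-\One\|\leq8\eps\leq\eta\qquad\text{and}\qquad\Ex_{a,b}Q_{ab}GQ_{ab}=\tfrac34\One .
\end{equation}

The operator $V_{ab}^\dagger Q_{ab}GQ_{ab}V_{ab}$ is the compression of $V_{ab}^\dagger GV_{ab}$ to $\slt\otimes\mathcal K$. On that space it is within $\eta$ of the identity. By Lemma~\ref{lem:twelve}, it equals $\sum_\nu\proj{N_\nu}\otimes G_{ab\nu}$ for some $G_{ab\nu}\geq0$. Define
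\[
\Pi^{xy}_{(a,b,\nu)}=\frac4{3m^2}\,V_{ab}\bigl(\proj{N_\nu}\otimes G_{ab\nu}\bigr)V_{ab}^\dagger .
\]
These operators are positive semidefinite, and by \eqref{eq:exact} they sum to $\One$. Since $\ket{N_\nu}=u_\nu\otimes\overline{w_\nu}$, the range of $\Pi^{xy}_\gamma$ lies in that of $P^x_\gamma\otimes\overline{F^y_\gamma}$. Together with $\Pi^{xy}_\gamma\leq\One$, this proves (2). \qed

\section{Anonymous Symmetry Breaking (Theorem~\ref{thm:break})}\label{sec:anon}

The first lemma is our version of Davie's matrix. The second completes it to a measurement.

\begin{lemma}\label{lem:davie}
For every $\delta>0$, there are an infinite set $J$ of binary strings, a probability distribution $(\lambda_j)_{j\in J}$ with $0<\lambda_j\leq1/3$ and finite expected length, and a $J\times J$ matrix $A$ with finitely many nonzero entries in each row and column, such that
\[
A^2=0,\qquad A_{jj}=\lambda_j,\qquad |A_{ij}|\leq\delta\lambda_j\quad(i\neq j).
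\]
\end{lemma}

\begin{lemma}\label{lem:family}
There are $J$ and $\lambda$ as in Lemma~\ref{lem:davie}, and $J\times J$ matrices $M^\omega$ indexed by
\[
\Sigma=\{0\}\cup\{(j,l,\nu):j<l,\ \nu\in[12]\}\cup\{(i,j):i\neq j\}
\]
(where $i,j,l\in J$, ordered arbitrarily), with the following properties.
\begin{enumerate}
\item[(M1)] $\sum_\omega|M^\omega_{ij}|^2=\lambda_j$ for all $i,j$.
\item[(M2)] $\sum_\omega M^\omega_{ij}\overline{M^\omega_{i'l}}=0$ for all $i,i'$ and all $j\neq l$.
\item[(M3)] Each $M=M^\omega$ satisfies $\sum_j\sup_i|M_{ij}|<\infty$, $M^3=0$, and $\sum_j(M^2)_{jj}=0$.
\item[(M4)] $M^{(j,l,\nu)}$ vanishes outside the columns $j$ and $l$, and its entries have modulus at most $3\sqrt{\lambda_j\lambda_l}$. The matrix $M^{(i,j)}$ is a multiple of $E_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
Define $v_{ij}=\lambda_j^{-1/2}\sum_\omega M^\omega_{ij}\ket\omega\in\ell^2(\Sigma)$. By (M1), these are unit vectors. Let $P_j$ be the projector onto the closed span of $\{v_{ij}:i\in J\}$. By (M2), the $P_j$ are mutually orthogonal. Each node does the following.
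\begin{enumerate}
\item[(I)] Prepare $\sum_j\sqrt{\lambda_j}\ket j\ket j$, and send one register to the successor.
\item[(II)] Apply $\ket i\ket j\mapsto\ket i\ket{v_{ij}}$ to the received and kept registers. This is an isometry, because $(v_{ij})_j$ is orthonormal for each $i$. Return the first register to the predecessor.
\item[(III)] Erase the register that came back, by $\ket j\ket{v_{ij}}\mapsto\ket0\ket{v_{ij}}$. To do this, identify $J$ with $\bZ$, let $S\ket j=\ket{j+1}$, and apply the unitary $\sum_jS^{-j}\otimes P_j+\One\otimes(\One-\sum_jP_j)$.
\item[(IV)] Measure $\ell^2(\Sigma)$ in the standard basis and output the result.
\end{enumerate}
This takes two rounds. Before (IV), the state is
\begin{equation}\label{eq:state}
\sum_{j_1,\dots,j_n\in J}\ \bigotimes_{p=1}^n\sqrt{\lambda_{j_p}}\,\ket{v_{j_{p-1}j_p}},\qquad j_0=j_n.
\end{equation}
So the outcome $(\omega_1,\dots,\omega_n)$ has amplitude $\sum_{j_1,\dots,j_n}\prod_pM^{\omega_p}_{j_{p-1}j_p}$. By (M3), this sum converges absolutely. Suppose that $n\geq3$ and $\omega_p=\omega_{p+1}=\omega_{p+2}=\omega$. Summing first over $j_p$ and $j_{p+1}$ produces an entry of $(M^\omega)^3=0$, so the amplitude is zero. If $n=2$ and $\omega_1=\omega_2=\omega$, the amplitude is $\sum_j((M^\omega)^2)_{jj}=0$. There are only countably many outcomes, so these events have probability zero.

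It remains to bound the lengths. In the standard basis, the messages of both rounds have distribution $\lambda$. For the labels, take the part of \eqref{eq:state} with $j_p=j$, and project node $p$ onto $\ket\omega$. The terms for different $(j_q)_{q\neq p}$ are orthogonal, so the result has squared norm $\sum_i\lambda_i|M^\omega_{ij}|^2$. By (M1), (M4), and the triangle inequality, node $p$ outputs $(i,j)$ with probability at most $\lambda_i\lambda_j$, and $(j,l,\nu)$ with probability at most $36\lambda_j\lambda_l$. Since $\lambda$ has finite expected length, the expected length of a label is bounded independently of $n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:davie}}

The block structure below is Davie's \cite{Dav73}. We replace his random choices by explicit phases, and choose the weights so that the diagonal is positive.

Let $\xi=e^{2\pi\ii/3}$, $\theta=\cos(\pi/12)$, and $r=49/50$. Note that $\sqrt3/2<\theta<r$. Choose $k_0\geq1$ with $100\,\theta^{k_0}\leq\delta$. Let $J$ be the disjoint union of the groups $G_k=\bZ_3\times\bZ_2^k$ for $k\geq k_0$. We encode the elements of $G_k$ by $k+2$ bits. For $k\geq k_0-1$, put
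\[
t_k=1-r^{k-k_0+1},\qquad c_k=t_k2^{-k-1}.
\]
For $z\in G_k$, put
\[
\lambda_z=\frac{t_k-t_{k-1}}{|G_k|}=\frac{r^{k-k_0}}{50\,|G_k|}.
\]
Then $\lambda$ is a probability distribution with $0<\lambda_z\leq1/3$ and finite expected length.

Write $|x|$ for the Hamming weight. The normalized characters
\[
e^k_{a,x}(g,u)=|G_k|^{-1/2}\,\xi^{g(a+|x|)}(-1)^{u\cdot x},\qquad a\in\bZ_3,\ x\in\{0,1\}^k,
\]
form an orthonormal basis of $\bC^{G_k}\subset\ell^2(J)$. For $k\geq k_0$ and $y=(x,s)\in\{0,1\}^k\times\{0,1\}$, let $f^k_y=\ii^{|x|}e^k_{1+s,x}$ and $h^k_y=e^{k+1}_{0,y}$. Define
\[
A=\sum_{k\geq k_0}c_k\sum_y\ketbra{f^k_y+h^k_y}{f^k_y-h^k_y}.
\]
This matrix is block tridiagonal with respect to the $G_k$. The vectors $f^k_y$ and $h^k_y$ together form an orthonormal family. Hence every $f^k_y-h^k_y$ is orthogonal to every $f^{k'}_{y'}+h^{k'}_{y'}$, and $A^2=0$.

\emph{Diagonal blocks.} Let $R_k$ be the projector onto the span of the vectors $e^k_{0,x}$. The block of $A$ on $G_k$ is $c_k(\One-R_k)-c_{k-1}R_k$. For $z=(g,u)$ and $z'=(g',u')$ in $G_k$,
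\[
(R_k)_{zz'}=\frac1{|G_k|}\prod_{b=1}^k\bigl(1+\xi^{g-g'}(-1)^{u_b+u'_b}\bigr).
\]
For $z=z'$ this is $1/3$, so $A_{zz}=(2c_k-c_{k-1})/3=\lambda_z$. If $g=g'$ and $u\neq u'$, the product vanishes. If $g\neq g'$, each factor has modulus $1$ or $\sqrt3$. Thus, for $z\neq z'$,
\[
|A_{zz'}|\leq(c_k+c_{k-1})\frac{3^{k/2}}{|G_k|}\leq\frac{2\theta^k}{|G_k|}.
\]

\emph{Off-diagonal blocks.} Let $z=(g,u)\in G_k$ and $z'=(g',u')\in G_{k+1}$. Both $|A_{zz'}|$ and $|A_{z'z}|$ equal $c_k\bigl|\sum_yf^k_y(z)\overline{h^k_y(z')}\bigr|$. For each of the two values of $s$, the sum over $x$ has modulus
\[
(|G_k||G_{k+1}|)^{-1/2}\prod_{b=1}^k\bigl|1+\ii\,\xi^{g-g'}(-1)^{u_b+u'_b}\bigr|.
\]
The argument of $\pm\ii\,\xi^{g-g'}$ is an odd multiple of $\pi/6$, so each factor is at most $2\theta$. Hence
\[
|A_{zz'}|=|A_{z'z}|\leq\frac{\theta^k}{\sqrt2\,|G_k|}\leq\frac{2\theta^{k+1}}{|G_{k+1}|}\leq\frac{2\theta^k}{|G_k|}.
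\]

In all cases, an off-diagonal entry in a column $z\in G_k$ has modulus at most
\[
2\theta^k/|G_k|=100\,\theta^{k_0}(\theta/r)^{k-k_0}\lambda_z\leq\delta\lambda_z .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:family}}

Apply Lemma~\ref{lem:davie} with $\delta=\eta/3$, and write $K_{ij}=A_{ij}/\lambda_j$. Thus $K_{jj}=1$, and $|K_{ij}|\leq\delta$ for $i\neq j$. Set $M^0=A$, which satisfies (M3). The matrices $M^{(j,l,\nu)}$ will cancel the contribution of $A$ to (M2). The matrices $M^{(i,j)}$ will supply what is missing in (M1).

Fix $j<l$. Let $C$ be the matrix with $C_{ij}=K_{ij}$ and $C_{il}=-K_{il}$ for all $i$, and with all other columns zero. Its principal submatrix on $\{j,l\}$ is
\[
\kappa=\begin{pmatrix}1&-K_{jl}\\K_{lj}&-1\end{pmatrix}\in\slt .
\]
Consider $G=\frac12\proj\kappa+\proj{E_{12}}+\proj{E_{21}}$ on $\slt$. With $Z$ in place of $\kappa$, this would be the identity. The vector $\ket Z$ has norm $\sqrt2$, and $\ket\kappa-\ket Z$ has norm at most $\sqrt2\delta$. So $\|G-\One\|\leq2\delta+\delta^2\leq\eta$. By Lemma~\ref{lem:twelve} with $\mathcal K=\bC$, there are square-zero matrices $B_1,\dots,B_{12}$ with $\sum_\nu\proj{B_\nu}=2G$.

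Write $B_\nu=a_\nu\kappa+b_\nu E_{12}+c_\nu E_{21}$. Comparing coefficients in the basis $\kappa,E_{12},E_{21}$ of $\slt$ shows that the vectors $a,b,c\in\bC^{12}$ are pairwise orthogonal, with squared norms $1,2,2$. Define
\[
M^{(j,l,\nu)}=\sqrt{\lambda_j\lambda_l}\,\bigl(a_\nu C+b_\nu E_{jl}+c_\nu E_{lj}\bigr).
\]
This matrix satisfies (M4). With the indices $j,l$ listed first, it is a multiple of $\left(\begin{smallmatrix}B_\nu&0\\ {*}&0\end{smallmatrix}\right)$. Since $B_\nu^2=0$, its square has zero diagonal and its cube is zero. So (M3) holds.

The orthogonality of $a,b,c$ gives, for all $i$ and $i'$,
\[
\sum_\nu M^{(j,l,\nu)}_{ij}\,\overline{M^{(j,l,\nu)}_{i'l}}=-\lambda_j\lambda_lK_{ij}\overline{K_{i'l}}=-A_{ij}\overline{A_{i'l}}.
\]
By (M4), no matrix other than $A$ and these twelve is nonzero in both column $j$ and column $l$. This proves (M2).

Finally, fix any $i$ and $j$. Write $[i\neq j]$ for the indicator of $i\neq j$. The matrices defined so far contribute
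\[
\lambda_j^2|K_{ij}|^2+\sum_{l\neq j}\lambda_j\lambda_l|K_{ij}|^2+2\lambda_i\lambda_j[i\neq j]
=\lambda_j\bigl(|K_{ij}|^2+2\lambda_i[i\neq j]\bigr)
\]
to the sum in (M1). For $i=j$, this is exactly $\lambda_j$. For $i\neq j$, it is at most $(\frac19+\frac23)\lambda_j<\lambda_j$, and we set
\[
M^{(i,j)}=\sqrt{\lambda_j\bigl(1-|K_{ij}|^2-2\lambda_i\bigr)}\;E_{ij}.
\]
These matrices have square zero and satisfy (M3) and (M4). With them, (M1) holds. \qed

\appendix

\section{Background}\label{app}

\subsection{Proof of Lemma~\ref{lem:cone}}

Take an operator on the nodes $p$ and $p+1$, and conjugate it backwards through the rounds. The local unitaries do not enlarge the set of nodes on which it acts. Swaps on edges that do not meet this set commute with it, and the other swaps enlarge the set by at most one node on each side. After $T$ rounds, the operator acts on the block $p-T,\dots,p+1+T$. Only edges of the path from $p-T$ to $p+1+T$ were used, so the result does not depend on the rest of the network. Conjugation preserves products, and the initial state is a product state. Both claims follow. \qed

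\subsection{Proof of Lemma~\ref{lem:twelve}}

The map $v\mapsto(v_1X+v_2Y+v_3Z)/\sqrt2$ is an isometry from $\bC^3$ onto $\slt$. The square of the image of $v$ is $\frac12(v_1^2+v_2^2+v_3^2)\One$. For $\{j,k,l\}=\{1,2,3\}$ with $j<k$, and for $s,t\in\{\pm1\}$, let
\[
v=\tfrac12\bigl(\sqrt2\,e_l+\ii t(e_j+se_k)\bigr).
\]
These twelve unit vectors give square-zero matrices $N_\nu$. Every square-zero $2\times2$ matrix of Frobenius norm one has the form $\ketbra uw$ with $u,w$ orthonormal.

For fixed $l$, summing over $s$ and $t$ gives
\begin{align*}
\sum vv^\dagger&=\One+E_{ll},&\sum s\,vv^\dagger&=E_{jk}+E_{kj},\\
\sum t\,vv^\dagger&=\ii\sqrt2(E_{jl}-E_{lj}),&\sum st\,vv^\dagger&=\ii\sqrt2(E_{kl}-E_{lk}).
\end{align*}
So the twelve projectors $\proj{N_\nu}$ sum to $4\cdot\One$ and span the Hermitian operators on $\slt$. Choose Hermitian $D_\nu$ such that $R=\sum_\nu\Tr(D_\nu R)\proj{N_\nu}$ for all Hermitian $R$ on $\slt$, and hence for all $R$. For Hermitian $G=\One+R$ on $\slt\otimes\mathcal K$, this gives
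\[
G=\sum_\nu\proj{N_\nu}\otimes\bigl(\tfrac14\One+R_\nu\bigr),\qquad R_\nu=\Tr_{\slt}\bigl((D_\nu\otimes\One)R\bigr).
\]
Diagonalizing $D_\nu$ shows that $R_\nu$ is Hermitian and that $\|R_\nu\|\leq\|D_\nu\|_1\|R\|$, where $\|\cdot\|_1$ is the trace norm. So the lemma holds with $\eta=\min\{1,\,1/(4\max_\nu\|D_\nu\|_1)\}$. \qed

\end{document}
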